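\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rem}{\noindent {\it Remark. }}
\newcommand{\Cc}{\mathord{\mathcal{C}^{\infty}_{c}}}
\newcommand{\Ci}{\mathord{\mathcal{C}^{\infty}}}
\newcommand{\Gsp}{\mathord{\mathcal{G}_{\mathit{sp}}}}
\newcommand{\Lsp}{\mathord{\mathcal{L}_{\mathit{sp}}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathord{\mathit{id}}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

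\title{On recognition of groupoid algebras without comultiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the twisted convolution algebras of effective Hausdorff
\'{e}tale Lie groupoids without assuming a comultiplication, grouplike
elements or normalizers. Let $A$ be a $\ast$-algebra with a faithful
conditional expectation onto a maximal commutative subalgebra $\Cc(M)$ which
contains local identities for $A$. We prove that $A$ is such a convolution
algebra if and only if it is generated by $\Cc(M)$-bimodules with finite local
orthonormal bases. The groupoid is constructed from $A$, and this gives an
equivalence of categories. In particular, if $M$ is compact and the expectation
has finite index, then $A$ is always the twisted algebra of an orbifold.
These results are rigidity properties of smooth functions: they are false for
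continuous and for Lipschitz functions.
\end{abstract}

\maketitle

\section*{Introduction}

The transverse geometry of a foliation, an orbifold and an action of a discrete
group are all encoded by an \'{e}tale Lie groupoid $G$ over a manifold $M$, and
non-commutative geometry replaces $G$ by its convolution algebra $\Cc(G)$
\cite{Con}. To read this as an extension of Gelfand duality, one has to know
which algebras arise in this way.

Mr\v{c}un \cite{Mrc} answered this question for algebras equipped with the
structure of a Hopf algebroid over $\Cc(M)$. Such an algebra comes from a
groupoid precisely when the grouplike elements compatible with the antipode
form a basis of each of its stalks (see also \cite{KM08,KM13}). A second answer
goes back to Feldman and Moore \cite{FM}, Kumjian \cite{Kum} and Renault
\cite{Ren}. There the comultiplication is replaced by an involution and a
conditional expectation onto a maximal commutative subalgebra, and the algebra
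is required to be generated by the normalizers of this subalgebra. The smooth
version of this theory is due to Duwenig and Sims \cite{DS}, and an extension to
non-effective groupoids is given in \cite{BCLM}. The two answers have a common
feature. A grouplike element or a normalizer is the algebraic form of a local
bisection, so the hypothesis says that there are enough arrows, and the theorem
assembles them into a groupoid.

In this paper we prove that the arrows exist. Let $A$ be a $\ast$-algebra with
local identities in a maximal commutative subalgebra $\Cc(M)$, and with a
faithful conditional expectation $E$ onto it. We call $A$ {\em discrete} if it
is generated by $\Cc(M)$-bimodules which, as left modules, have finite local
orthonormal bases for the inner product $E(ab^{\ast})$. Our main result,
Theorem \ref{theo:main}, states that $A$ is discrete if and only if it is the
twisted convolution algebra
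$$ \Cc(G,L) $$
of an effective Hausdorff \'{e}tale Lie groupoid $G$ over $M$. The twist $L$ is
trivial exactly when $A$ admits a counit, and then a comultiplication exists
automatically. If $M$ is compact and $E$ has finite index in the sense of
Watatani \cite{Wat}, no hypothesis on generators is needed, and $G$ is an
orbifold groupoid.

The notion of discreteness is borrowed from the theory of subfactors
\cite{ILP}, and its $C^{\ast}$-version is studied in \cite{HN}. There it is the
condition which describes crossed products by discrete quantum groups and by
tensor categories. Our theorem therefore says that, even in this wide sense,
every effective quantum \'{e}tale groupoid over a manifold is classical. This is
in the spirit of the theorems of Etingof and Walton \cite{EW} and of Goswami
\cite{Gos} on the absence of quantum symmetry, but here no Hopf algebra is
given and there is no compactness which would provide an invariant metric.

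The closest earlier result is the measurable analogue, proved for
$\mathrm{II}_{1}$ factors by Popa and Shlyakhtenko \cite{PS}. In that setting one
may discard the points at which different arrows have the same source and
target. For us the whole difficulty lies at these points, and the statement is
in fact false for continuous and for Lipschitz functions on the plane.
In contrast, the theory of \cite{Mrc} holds in every class of
differentiability.

In Section \ref{section:de} we define discrete extensions, give the
counterexample, and represent $A$ by matrices indexed by a dense subset of $M$.
A bimodule with an orthonormal basis is then a smooth family of commuting
Hermitian matrices, and our task is to diagonalize this family smoothly.
In Section \ref{section:bl} we rescale the family near a collision of
eigenvalues. In the limit we get a pencil of matrices, together with one linear
operator which remembers the multiplication of $A$.

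In Section \ref{section:cl} we prove that such a pencil is diagonal in a
constant basis. We do this by showing that its eigenprojections have no poles in
the complex domain, as in the classical work of Motzkin and Taussky \cite{MT}.
The branches which meet along a divisor are described by elements of an ordered
group, and a unique product in this group separates them. The use of unique
products goes back to Higman \cite{Hig}, and their presence among maps close to
the identity is the phenomenon behind Thurston's stability theorem \cite{Thu}.
In Section \ref{section:db} we return to the smooth family and diagonalize it,
also at points where the eigenvalues are tangent to infinite order.
In Section \ref{section:sg} we construct the spectral groupoid and derive the
characterization.

All algebras are complex. The manifold $M$ is Hausdorff, second countable and
of dimension $n\geq 1$, while groupoids need not be second countable. Unlike
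\cite{Mrc}, we treat only effective Hausdorff groupoids. Some such restriction
is unavoidable, since over a point any unital $\ast$-algebra with a faithful
state is generated by bimodules with finite orthonormal bases. We do not know
whether discreteness can be weakened to the existence of a possibly infinite
orthonormal basis in each stalk.

\section{Discrete extensions} \label{section:de}

We write $R=\Cc(M)$ throughout. An {\em extension} of $R$ is a $\ast$-algebra
$A$ which contains $R$ as a $\ast$-subalgebra, together with a homomorphism of
$R$-bimodules
$$ E:A\longrightarrow R\;, $$
subject to the following conditions. For any $a\in A$ there is $f\in R$ with
$fa=af=a$. The map $E$ is the identity on $R$. Finally, $E(aa^{\ast})\geq 0$,
and $E(aa^{\ast})=0$ only for $a=0$. A homomorphism of extensions is a
$\ast$-homomorphism which fixes $R$ and commutes with $E$. We call $A$
{\em effective} if $R$ is a maximal commutative subalgebra of $A$.

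For an open set $U\subset M$ we say that $a=b$ {\em on} $U$ if $ha=hb$ for all
$h\in\Cc(U)$, and {\em near} $x$ means on a neighbourhood of $x$. Thus $a=0$ on
$U$ if and only if $E(aa^{\ast})$ vanishes on $U$. In such equations we allow
left coefficients which are defined only on $U$, and we multiply them tacitly by
a cut-off function when an element of $A$ is required. The {\em span} of
$a_{1},\ldots,a_{k}$ on $U$ consists of the elements which are equal on $U$ to
$\sum f_{i}a_{i}$ for some $f_{i}\in\Ci(U)$. We regard $a=(a_{1},\ldots,a_{k})$
as a column, and $a^{\ast}$ as the row of the adjoints.

\begin{dfn} \rm \label{dfn:frame}
A column $a=(a_{1},\ldots,a_{k})$ is a {\em frame} of rank $k$ on $U$ if the
matrix $E(aa^{\ast})$ is the identity on $U$, and if all the elements $a_{i}f$,
$f\in R$, lie in the span of $a$ on $U$. The extension $A$ is {\em discrete} if
it is generated, as an algebra, by the elements $ha_{i}$, where $a$ is a frame
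on some open set $U$ and $h\in\Cc(U)$.
\end{dfn}

\begin{ex} \rm \label{ex:basic}
(1) Let $G$ be a Hausdorff \'{e}tale Lie groupoid over $M$, with target map $t$.
A {\em twist} on $G$ is a smooth Hermitian line bundle $L$ over $G$ with a
smooth associative unitary product $L_{g}\otimes L_{h}\to L_{gh}$. It is
canonically trivial over $M$, and the inversion of unit vectors extends to an
antilinear involution. The compactly supported smooth sections form an
extension $\Cc(G,L)$ of $R$ under convolution, with $E$ given by restriction to
$M$. A section supported in a bisection is a frame of rank one on any open set
over which it has length one, so this extension is discrete. It is effective if
and only if $G$ is {\em effective}, i.e.\ the interior of the isotropy of $G$
is $M$.

(2) Let $M$ be compact and let $E$ have {\em finite index} \cite{Wat}, so that
$c=\sum_{i}E(cu_{i})v_{i}$ for all $c\in A$ and finitely many fixed
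$u_{i},v_{i}\in A$. Then the left module $A$ consists of the sections of a
vector bundle. By the Cauchy--Schwarz inequality, $E(ab^{\ast})$ is positive
definite on the fibres. Any local orthonormal basis of this bundle is a frame,
so $A$ is discrete.

(3) The definitions make sense for continuous functions as well. Let $M=\CC$,
and consider the crossed product of the bounded continuous functions on
$\CC\setminus\{0\}$ by $\ZZ/4$, with its usual expectation and with the generator
$u$ satisfying $uf(z)=f(iz)u$. Put $\varphi(z)=\mathrm{Re}(z^{2})/|z|^{2}$ and
$$ v=\cos\varphi\; u+i\sin\varphi\; u^{3}\;.$$
Since $\varphi(iz)=-\varphi(z)$, the element $v$ is unitary and $v^{2}=u^{2}$.
If $f\in\mathcal{C}_{c}(\CC)$ and if $g_{+}$ and $g_{-}$ are the even and the
odd part of $f(iz)$, then
$$ vf=(g_{+}+g_{-}\cos 2\varphi)\,v-ig_{-}\sin 2\varphi\; v^{3}\;.$$
The coefficients are continuous on $\CC$ because $g_{-}(0)=0$, and they are
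Lipschitz if $f$ is. Hence $A=\bigoplus_{j=0}^{3}\mathcal{C}_{c}(\CC)v^{j}$ is
an effective discrete extension of $\mathcal{C}_{c}(\CC)$, with the orthonormal
basis $1,v,v^{2},v^{3}$. A frame of rank one near $0$ is, on a punctured disc, a
multiple of a single $u^{j}$. The line spanned by
$u=\cos\varphi\; v-i\sin\varphi\; v^{3}$ has no limit at $0$, and the same holds
for $u^{3}$. So the frames of rank one do not span $A$ near $0$, and $A$ is not a
twisted groupoid algebra over $\CC$. The same example works with Lipschitz
functions.
\end{ex}

From now until the end of Section \ref{section:db} we assume that $A$ is an
effective discrete extension of $R$ which is countably generated as a left
$R$-module. The last assumption will be removed in Section \ref{section:sg}.

A column $a$ is {\em covariant} on $U$ if $af=\pi(f)a$ on $U$ for a
$\ast$-homomorphism $\pi:R\to\Ci(U,\Mat_{k}(\CC))$ whose value $\pi_{m}$ at any
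$m\in U$ is a non-degenerate representation. A frame is covariant, with
$\pi(f)=E(afa^{\ast})$. We can write
$$ \pi_{m}(f)=\sum_{y\in S(m)}f(y)P_{y}(m) $$
with a finite set $S(m)\subset M$, the {\em spectrum} at $m$, and non-zero
projections $P_{y}(m)$. If $h\in R$ equals $1$ on $S(x)$, then $\pi_{m}(h)$ is
invertible for $m$ near $x$. Hence $S(m)$ lies in any given neighbourhood of
$S(x)$ for $m$ near $x$.

Let $P$ be a smooth projection, defined near $x$, which commutes with $\pi(R)$.
Write $P=\iota\iota^{\ast}$ for a smooth family of isometries $\iota$. The column
$\iota^{\ast}a$ will be called a {\em summand} of $a$. It is covariant near $x$,
it is a frame if $a$ is, and the summands given by $P$ and $1-P$ together have
the same span as $a$. In particular, for $y\in S(x)$ we may take $P=\pi(h)$,
where $h$ equals $1$ near $y$ and $0$ near the other points of $S(x)$.
We call this summand the {\em component} of $a$ at $y$.

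The {\em admissible} columns at $x$ form the smallest class which contains the
frames near $x$ and is closed under three operations: concatenation, passage to
a component, and the product $a\otimes b=(a_{i}b_{j})$ of a column $a$ whose
spectrum at $x$ is a single point $y$ with a frame $b$ near $y$.

\begin{lem} \label{lem:adm}
{\rm (i)} Admissible columns are covariant near $x$, and any finite subset of
$A$ lies, near $x$, in the span of one of them.

{\rm (ii)} If $a$ is covariant and $E(aa^{\ast})$ has constant rank near $m$,
then near $m$ the column $a$ has the same span as a frame, whose spectra are
contained in those of $a$.
\end{lem}
\begin{proof}
(i) The product $a\otimes b$ is covariant with the representations
$\sum_{z}P_{z}(m)\otimes\pi^{b}_{z}$, and the other two operations clearly
preserve covariance. For the second claim we use induction on the length of a
word in the generators. Let $c$ lie in the span of an admissible $a$, let $b$ be
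a frame on $V$ and let $h\in\Cc(V)$. We may replace $a$ by its component at a
point $y$. If $y\notin\supp(h)$, then $ah=0$ near $x$. Otherwise $y\in V$, and
$chb_{j}$ lies in the span of $a\otimes b$ because $ah=\pi(h)a$.

(ii) Put $\Gamma=E(aa^{\ast})$. For real $f$ the matrix
$\pi(f)\Gamma=E(afa^{\ast})$ is Hermitian, so $\Gamma$ commutes with $\pi(R)$.
The summand given by the kernel of $\Gamma$ is zero. We may therefore assume
that $\Gamma$ is invertible, and then $\Gamma^{-1/2}a$ is a frame.
\end{proof}

The next proposition is a Baire category counterpart of the measurable
description of such algebras in \cite{FM,PS}.

\begin{prop} \label{prop:matrix}
There exist a dense subset $M_{0}\subset M$ and a $\ast$-homomorphism
$$ c\longmapsto (c(m,y))_{m,y\in M_{0}} $$
from $A$ to the complex matrices with finitely many non-zero entries in each
row and column, which maps $R$ to diagonal matrices and satisfies
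$c(m,m)=E(c)(m)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:adm} to the finite subsets of a countable generating set.
We get a countable family of frames and a residual set $M_{1}\subset M$ such
that any finite subset of $A$ lies, near any $m\in M_{1}$, in the span of a frame
of the family. Let $I_{m}\subset R$ be the ideal of $m$. For $m\in M_{1}$ the
right $A$-module $A(m)=A/I_{m}A$ has the positive definite inner product
$\langle a,b\rangle=E(ab^{\ast})(m)$, and it is the orthogonal sum of the
subspaces $A(m,y)$ on which $R$ acts by evaluation at $y$. The class $1_{m}$ of
a function with value $1$ at $m$ lies in $A(m,m)$ and generates $A(m)$.
Call $m$ {\em free} if $m\in M_{1}$ and $A(m,m)=\CC 1_{m}$. Let $M_{0}$ be the set
of free points $m$ for which every $y$ with $A(m,y)\neq 0$ is free.

We claim that $M_{0}$ is residual. For a frame $a$ of the family, the
cardinality of $S(m)$ is locally constant on a dense open subset of its domain.
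This subset is covered by countably many open sets on which the points
$\phi(m)\in S(m)$ and the projections $P_{\phi(m)}(m)$ depend smoothly on $m$.
For a compactly supported smooth section $v$ of the range of such a projection,
the element $c=v^{\ast}a$ satisfies $cf=(f\circ\phi)c$ and
$E(cc^{\ast})=|v|^{2}$. If $\phi$ is the identity on an open set, the elements
$c$ supported there commute with $R$ and hence lie in $R$, so the projection has
rank one there. Thus the free points form a residual set. If $\phi$ maps a
non-empty open set into a closed nowhere dense set $N$, we get $c\neq 0$ with
$cf=0$ for all $f\in\Cc(M\setminus N)$. Then $E(c^{\ast}c)$ vanishes outside $N$,
hence everywhere, which is absurd. So the preimage under $\phi$ of a meagre set
is meagre, and the claim follows.

Let $m\in M_{0}$ and let $\xi\in A(m,y)$ be a unit vector. The functional
$c\mapsto\langle\xi c,\xi\rangle$ vanishes on $I_{y}A+AI_{y}$. This subspace has
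codimension one because $y$ is free, so the functional equals $E(c)(y)$.
Therefore $c\mapsto\xi c$ induces an isometric homomorphism $A(y)\to A(m)$.
If $\xi$ is the class of $a$, then $\langle\xi a^{\ast},1_{m}\rangle=1$. The image
is an $R$-submodule, so it contains $1_{m}$, and the homomorphism is an
isomorphism. It follows that $A(m,y)$ is a line, that $y\in M_{0}$, and that
$A(m,y)\neq 0$ defines an equivalence relation on $M_{0}$. In each class choose
a point $m$ and unit vectors $\varepsilon_{y}\in A(m,y)$. Put
$c(y,z)=\langle\varepsilon_{y}c,\varepsilon_{z}\rangle$ if $y$ and $z$ are
equivalent, and $c(y,z)=0$ otherwise.
\end{proof}

The points of $M_{0}$ will be called {\em generic}. Note that $c=0$ on $U$ if and
only if the rows of $c$ indexed by $U\cap M_{0}$ vanish. For a column $a$ we have
vectors $a(m,y)\in\CC^{k}$.

\begin{prop} \label{prop:frames}
{\rm (i)} A column $a$ is a frame on $U$ if and only if, for any generic
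$m\in U$, the non-zero vectors $a(m,y)$ form an orthonormal basis of $\CC^{k}$.
In this case $P_{y}(m)=a(m,y)a(m,y)^{\ast}$.

{\rm (ii)} An admissible column at $x$ has, near $x$, the same span as a frame.
Hence any finite subset of $A$ lies, near any point, in the span of a frame.
\end{prop}
\begin{proof}
For any column we have
$E(afa^{\ast})(m)=\sum_{y}f(y)a(m,y)a(m,y)^{\ast}$. If $a$ is covariant, then
$\pi_{m}(f)a(m,y)=f(y)a(m,y)$, so the vectors $a(m,y)$ are mutually orthogonal.
These two facts give (i). For an admissible column the numbers $|a(m,y)|^{2}$
are integers. Indeed, this property is preserved by concatenation, by passage to
components, and by products, since
$(a\otimes b)(m,z)=\sum_{y}a(m,y)\otimes b(y,z)$ is an orthogonal sum.
So $E(aa^{\ast})$ has integer eigenvalues at the generic points near $x$. By
continuity its rank is constant near $x$, and Lemma \ref{lem:adm} applies.
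\end{proof}

\section{Blocks and their linear models} \label{section:bl}

A {\em block} from $x$ to $x'$ is a frame $a$ near $x$ with $S(x)=\{x'\}$.
Let $k$ be its rank. We fix coordinates centred at $x$ and at $x'$, and write
points as row vectors. Applying $\pi$ to the coordinates at $x'$, we get a smooth
$n$-tuple of commuting Hermitian matrices
$$ Y(m)=(Y_{1}(m),\ldots,Y_{n}(m)) $$
whose set of joint eigenvalues is $S(m)$. The matrices
$T_{ij}=\partial_{i}Y_{j}(x)$ are the {\em slopes} of the block. For
$\xi\in\CC^{n}$ we write $\xi T$ for the tuple $(\sum_{i}\xi_{i}T_{ij})_{j}$.

We shall prove that any block decomposes into summands of rank one. This is not
a property of bimodules alone. If $\sigma,\sigma'$ are anticommuting Hermitian
involutions of $\CC^{2}$, then the commuting tuple
$(m_{1}+m_{2}\sigma+m_{3}\sigma',m_{2},m_{3})$ has no continuous eigenvector near
the origin. We must therefore use the involution and the product of $A$.

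An {\em edge} of $a$ is a pair $(m,y)$ of generic points with $a(m,y)\neq 0$.
By Proposition \ref{prop:frames} there is a frame $a'$ near $x'$ whose span
contains all $a_{i}^{\ast}$. Replace $a$ by $ha$, where $h$ equals $1$ near $x$
and vanishes near all other points of the spectrum of $a'$ at $x'$. This does
not change $a$ near $x$, and ensures that along edges $(m,y)$ we have $m\to x$ if
and only if $y\to x'$. We always assume this, and we consider only edges close to
$(x,x')$.

\begin{lem} \label{lem:dual}
There is a block $b$ of rank $k$ from $x'$ to $x$ whose edges are the reversed
edges of $a$, such that
$$ \overline{b(y,m)}=C(m)\,a(m,y) $$
for a smooth matrix $C$ with $C(x)=1$.
\end{lem}
\begin{proof}
Put $a''_{\alpha}=\sum_{i}a_{i}^{\ast}E(a_{i}a'_{\alpha})$. For generic $y$ near
$x'$, Proposition \ref{prop:frames} (i) shows that $a''(y,m)$ equals $a'(y,m)$ if
$(m,y)$ is an edge of $a$, and is zero otherwise. So $E(a''a''^{\ast})$ is a
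smooth projection near $x'$ which defines a summand $b$ of $a'$ with the required
edges. The matrices $C_{\alpha j}=E(b_{\alpha}^{\ast}a_{j}^{\ast})$ and
$C'_{j\alpha}=E(b_{\alpha}a_{j})$ satisfy
$$ C(m)\,a(m,y)=\overline{b(y,m)}\;,\qquad C'(y)\,\overline{b(y,m)}=a(m,y) $$
on edges. Letting the edges tend to $(x,x')$, we see that $C(x)$ and $C'(x')$ are
inverse to each other, so $b$ has rank $k$. Both matrices have Hilbert--Schmidt
norm $\sqrt{k}$, because at generic points they map an orthonormal basis to unit
vectors. Hence all singular values of $C(x)$ are $1$, and it remains to multiply
$b$ by a constant unitary matrix.
\end{proof}

In particular, exactly $k$ edges end at any generic point near $x'$. Let $X(y)$
be the complex conjugate of the tuple of $b$. Then $\overline{b(y,m)}$ is a joint
eigenvector of $X(y)$ with eigenvalue $m$.

\begin{lem} \label{lem:inv}
For edges $(m,y)$ near $(x,x')$, the real $n\times n$ matrices
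$$ J(m,y)=\big(a(m,y)^{\ast}\,\partial_{i}Y_{j}(m)\,a(m,y)\big)_{ij} $$
are invertible, and their inverses are bounded.
\end{lem}
\begin{proof}
The joint eigenvalues of $Y(m)$ and of $X(y)$ are simple. So there is a smooth
eigenvalue $\phi$ of $Y$ with $\phi(m)=y$, whose derivative at $m$ is $J(m,y)$,
and a smooth eigenvalue $\chi$ of $X$ with $\chi(y)=m$, whose derivative is
bounded in terms of that of $X$. By Lemma \ref{lem:dual} we have
$\chi\circ\phi=\id$ at the generic points near $m$, hence near $m$.
\end{proof}

The column $b\otimes a$ is admissible at $x'$, so it has the same span as a block
$c$ from $x'$ to $x'$. Let $Z$ be the tuple of $c$. If $(m,y)$ and $(m,z)$ are
edges of $a$, then $(b\otimes a)(y,z)\neq 0$, and therefore $c(y,z)$ is a unit
vector. Define linear maps $\Lambda_{m}$ on $\Mat_{k}(\CC)$, smooth in $m$, by
$\Lambda_{m}(F)_{\gamma}=\Tr(E(ac_{\gamma}^{\ast}a^{\ast})(m)F)$. Then
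$$ \Lambda_{m}\big(a(m,y)a(m,z)^{\ast}\big)=\overline{c(y,z)}\;. $$
Put $\psi=\Lambda_{x}^{\ast}\Lambda_{x}$, where $\Mat_{k}(\CC)$ has the
Hilbert--Schmidt inner product. If $e$ is a limit of matrices
$a(m,y)a(m,z)^{\ast}$, and $e'$ a limit of matrices $a(m',y')a(m',z')^{\ast}$,
along sequences of edges tending to $(x,x')$, we obtain
\begin{equation} \label{eq:psi}
\langle\psi(e),e'\rangle=\lim\; c(y,z)^{\ast}c(y',z')\;.
\end{equation}

A {\em pencil} on a finite dimensional Hilbert space $H$ is an $n$-tuple $\cY$ of
affine maps $\cY_{j}:\CC^{n}\to\End(H)$ whose values at any one point commute,
and are Hermitian if the point is real. Values at different points need not
commute. Pencils appear as rescaled limits:

\begin{lem} \label{lem:rescale}
Let $Y$ be a smooth $n$-tuple of commuting Hermitian $k\times k$ matrices near
$0\in\RR^{n}$, with derivative $T$ at $0$. Let $m_{\nu},y_{\nu}\in\RR^{n}$ and
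$\rho_{\nu}>0$ tend to $0$. After passing to a subsequence, there are a subspace
$H\subset\CC^{k}$ and a pencil $\cY$ on $H$, whose linear part is the compression
of $T$, with the following property. Suppose that, along a subsequence,
$\xi_{\nu}\to\xi$ and $u_{\nu}\to u$, where $u_{\nu}$ is a unit joint eigenvector
of $Y(m_{\nu}+\rho_{\nu}\xi_{\nu})$ with eigenvalue
$y_{\nu}+\rho_{\nu}\eta_{\nu}$. If $\eta_{\nu}\to\infty$, then $u\perp H$.
If $\eta_{\nu}\to\eta$, then $u\in H$ and $\cY(\xi)u=\eta u$.
\end{lem}
\begin{proof}
Choose orthonormal eigenbases $(v_{s\nu})_{s}$ of $Y(m_{\nu})$ with eigenvalues
$y_{\nu}+\rho_{\nu}\beta_{s\nu}$. We may assume that $v_{s\nu}\to v_{s}$ and that
each $\beta_{s\nu}$ has a finite limit $\beta_{s}$ or tends to infinity. Let $H$
be spanned by the $v_{s}$ of the first kind, and put $\cY(0)v_{s}=\beta_{s}v_{s}$.
The stated property follows from
$$ (\eta_{\nu}-\beta_{s\nu})\,v_{s\nu}^{\ast}u_{\nu}
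   =v_{s}^{\ast}(\xi T)u+o(1)\;. $$
Applied to a convergent sequence of eigenbases, it gives an eigenbasis of
$\cY(\xi)$ in $H$. So the $\cY_{j}(\xi)$ commute for real $\xi$, and hence for all
$\xi$.
\end{proof}

Two pencils $\cY$ and $\cX$ on $H$ are {\em reciprocal} if the joint kernels of
$\cY(\xi)-\eta$ and $\cX(\eta)-\xi$ coincide for all real $\xi$ and $\eta$. Write
$\cY(\xi)=\cY(0)+\xi T$. Evaluation on an eigenbasis of $\cX(\eta)$ gives
$\eta_{j}=\cY_{j}(0)+\sum_{i}T_{ij}\cX_{i}(\eta)$ for real $\eta$. Taking adjoints
as well, we get
\begin{equation} \label{eq:rec}
\eta_{j}-\cY_{j}(\xi)=\sum_{i}T_{ij}(\cX_{i}(\eta)-\xi_{i})
                     =\sum_{i}(\cX_{i}(\eta)-\xi_{i})T_{ij}
\end{equation}
for all complex $\xi$ and $\eta$. By this identity and its symmetric counterpart,
the two joint kernels coincide at complex points too. The set $\Sigma$ of pairs
$(\xi,\eta)$ at which they are non-zero is algebraic, and both projections
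$\Sigma\to\CC^{n}$ are finite. It has pure dimension $n$, being the support of a
module which is free over $\CC[\xi]$.

Let moreover $\psi$ be a linear operator on $\End(H)$. An {\em edge} of
$(\cY,\cX,\psi)$ from $\xi_{s}\in\CC^{n}$ to $\eta_{s}\in\CC^{n}$ is a triple
$s=(\xi_{s},\eta_{s},p_{s})$, where $p_{s}\in\End(H)$ has rank one and
$$ \cY(\xi_{s})p_{s}=p_{s}\cY(\xi_{s})=\eta_{s}p_{s}\;,\qquad \psi(p_{s})=1\;. $$
A {\em path} from $\eta$ is a pair of edges $(s,r)$ with $\eta_{s}=\eta$ and
$\xi_{s}=\xi_{r}$. Its {\em middle} is $\xi_{s}$ and its {\em end} is $\eta_{r}$.

\begin{dfn} \rm \label{dfn:model}
A {\em linear model} consists of reciprocal pencils $\cY,\cX$ on a space $H$ of
dimension $d$ and an operator $\psi$ on $\End(H)$, such that the following holds
for all $\xi$ and $\eta$ outside a proper algebraic subset of $\CC^{n}$.
\begin{enumerate}
\item [(i)]
There are exactly $d$ edges from $\xi$. They satisfy
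$p_{s}p_{r}=\delta_{sr}p_{s}$ and $\sum p_{s}=1$, and the $p_{s}$ are Hermitian if
$\xi$ is real. There are exactly $d$ edges to $\eta$, and they satisfy the same
two equations.
\item [(ii)]
The paths from $\eta$ carry an equivalence relation, such that equivalent paths
have the same end and such that
$$ \psi(e_{sr})=\sum_{(s',r')\sim(s,r)}e_{s'r'} $$
for suitable non-zero $e_{sr}\in p_{s}\End(H)p_{r}$.
\item [(iii)]
Let $S_{1}$ and $S_{2}$ be non-empty sets of edges from $\xi$ to a point
$\eta_{1}$ and to a point $\eta_{2}$ respectively. Then some
$(s,r)\in S_{1}\times S_{2}$ is {\em isolated}, i.e.\
$p_{s}\psi(p_{s'}\End(H)p_{r'})p_{r}=0$ for all other
$(s',r')\in S_{1}\times S_{2}$.
\end{enumerate}
\end{dfn}

\Rem
By (i), for $\eta$ outside a proper algebraic subset the $e_{sr}$ form a basis of
$\End(H)$, with coordinate projections $F\mapsto p_{s}Fp_{r}$. Since
$\psi(p_{s})=1$, all the paths $(s,s)$ from $\eta$ are equivalent.

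\begin{prop} \label{prop:model}
Let $a$ be a block from $x$ to $x'$, let $(m_{\nu},y_{\nu})$ be edges tending to
$(x,x')$, and let $\rho_{\nu}>0$ tend to $0$. Apply Lemma \ref{lem:rescale} to $Y$
at $(m_{\nu},y_{\nu})$ and to $X$ at $(y_{\nu},m_{\nu})$. The resulting pencils
$\cY$ and $\cX$ act on the same space $H$, and together with the compression of
$\psi$ to $\End(H)$ they form a linear model.
\end{prop}
\begin{proof}
We pass freely to subsequences, and omit the index $\nu$ from new sequences.
A sequence $m$ has {\em position} $\xi$ if $(m-m_{\nu})/\rho_{\nu}\to\xi$, and
positions near $x'$ are defined in the same way with $y_{\nu}$. Any real point is
the position of a sequence of generic points. By Lemma \ref{lem:rescale}, the
joint kernel of $\cY(\xi)-\eta$ is spanned by the limits of $a(m,y)$ along edges
with position $(\xi,\eta)$. By Lemma \ref{lem:dual} the same is true for
$\cX(\eta)-\xi$. So the two pencils act on the same space and are reciprocal.

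Let $\cZ$ be the pencil obtained from $Z$ at $(y_{\nu},y_{\nu})$. Call a real
point $\xi$ {\em good} if $\cZ$ has the maximal number of distinct joint
eigenvalues at each joint eigenvalue $\eta$ of $\cY(\xi)$. Since $\Sigma$ is finite
over both factors, all real points outside a proper algebraic set are good.
Near such an $\eta$ the eigenvalues and eigenprojections of $\cZ$ are smooth, so
the slopes of $c$ compress to scalars on each joint eigenspace of $\cZ(\eta)$.

Fix a good $\xi$ and a sequence $m$ of generic points with position $\xi$. There
are $d$ sequences of edges $(m,y_{s})$ for which $y_{s}$ has a finite position
$\eta_{s}$, and the limits $u_{s}$ of $a(m,y_{s})$ form an orthonormal basis of
$H$. Put $e_{sr}=u_{s}u_{r}^{\ast}$ and $w_{sr}=\lim c(y_{s},y_{r})$. By
(\ref{eq:psi}),
$$ \langle\psi(e_{sr}),e_{s'r'}\rangle=w_{sr}^{\ast}w_{s'r'}\;. $$
For fixed $s$ the vectors $w_{sr}$ are orthonormal, and $w_{ss}=E(c)(x')$ does not
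depend on $s$. Hence $\psi(e_{ss})=1$ on $H$, and $(\xi,\eta_{s},e_{ss})$ is an
edge.

Let $S_{1}$ and $S_{2}$ be non-empty sets of indices on which $\eta_{s}$ has
constant values $\eta_{1}$ and $\eta_{2}$. For $(s,r)\in S_{1}\times S_{2}$ the
vectors $w_{sr}$ lie in the joint kernel of $\cZ(\eta_{1})-\eta_{2}$. The slopes of
$c$ compress there to the entries of a real matrix $J$, which is invertible by
Lemma \ref{lem:inv} applied to $c$. Taking the matrix coefficient of
$Z(y_{s})-Z(y_{s'})$ between $c(y_{s},y_{r})$ and $c(y_{s'},y_{r'})$, we get
$$ (y_{r}-y_{r'})\,c(y_{s},y_{r})^{\ast}c(y_{s'},y_{r'})
   =(y_{s}-y_{s'})J\;w_{sr}^{\ast}w_{s'r'}+o(|y_{s}-y_{s'}|)\;. $$
Suppose that $(s,r)\neq(s',r')$ and $w_{sr}^{\ast}w_{s'r'}\neq 0$. Then $s\neq s'$,
and so $y_{r}-y_{r'}$ is non-zero and has the same limit direction as
$(y_{s}-y_{s'})J$. Choose a linear form $\ell$ which vanishes on none of the
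finitely many limit directions of such differences. Order $S_{1}$ by
$\ell(y_{s}J)$ and $S_{2}$ by $\ell(y_{r})$, for large $\nu$. Then $s>s'$ and
$r>r'$, or $s<s'$ and $r<r'$. Consequently the pairs $(\max S_{1},\min S_{2})$ and
$(\min S_{1},\max S_{2})$ are isolated.

Now let $(\xi,\eta,p)$ be any edge. We can write
$p=\sum\alpha_{s}\beta_{r}e_{sr}$, where the sum is over a set
$S_{1}\times S_{2}$ as above and all coefficients are non-zero. For an isolated
pair we get $\delta_{sr}=\langle\psi(p),e_{sr}\rangle=\alpha_{s}\beta_{r}\neq 0$.
So the two isolated pairs found above have the form $(s,s)$ and $(s',s')$. They
coincide, because $w_{ss}=w_{s's'}$. Thus $S_{1}=S_{2}=\{s\}$ and $p=e_{ss}$.
This proves (iii) and the first half of (i) at good points. In particular, the
projections $e_{ss}$ do not depend on the sequence $m$.

Next let $\eta$ be a real point for which all joint eigenvalues of $\cX(\eta)$ are
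good, and let $y$ be a sequence of generic points with position $\eta$. There are
$d$ sequences of edges $(m_{s},y)$ with finite position, and the limits of
$a(m_{s},y)$ form an orthonormal basis of $H$. By what we have proved, they give
$d$ edges to $\eta$. There are no others, since the number of edges from a good
$\xi$ to $\eta$ is the dimension of the joint kernel. For each $s$, the sequences
of edges $(m_{s},z_{sr})$ with finite position give all the edges from $\xi_{s}$.
Now let $e_{sr}$ denote the limit of $a(m_{s},y)a(m_{s},z_{sr})^{\ast}$. These
limits form an orthonormal basis of $\End(H)$. Declare $(s,r)\sim(s',r')$ if
$z_{sr}=z_{s'r'}$ for all large $\nu$. Then (ii) follows from (\ref{eq:psi}).

Apart from the Hermitian property, which we have proved at all good points, the
conditions (i)--(iii) are first order statements over $\CC$ about $\xi$ or about
$\eta$. By Chevalley's theorem they define constructible sets. These sets are
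Zariski dense, so they contain the complement of a proper algebraic set.
\end{proof}

\section{Commutativity of linear models} \label{section:cl}

In this section we show that the pencils of a linear model are diagonal in a
constant basis. The following lemma will be used here for holomorphic functions,
and in Section \ref{section:db} for smooth ones.

Let $\cO$ be the ring of germs of smooth or of holomorphic functions at a point
$x$, and let $P\in\Mat_{k}(\cO)$ be an idempotent. Suppose that for each $m$ in a
dense subset $\Omega$ of a neighbourhood of $x$ we are given a decomposition
$P(m)=\sum p_{s}$ into idempotents of rank one with $p_{s}p_{r}=0$ for $s\neq r$.
A germ is {\em diagonal} if its value at any $m\in\Omega$ near $x$ is a linear
combination of these $p_{s}$.

\begin{lem} \label{lem:split}
For $m\in\Omega$ let $U_{m}$ be a set of pairs $(s,r)$. Assume that for any
$F\in P\Mat_{k}(\cO)P$ the function
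$$ m\longmapsto\sum_{(s,r)\in U_{m}}p_{s}F(m)p_{r} $$
agrees near $x$ with a germ in $\Mat_{k}(\cO)$. Assume also that there are points
$m\in\Omega$ arbitrarily close to $x$ at which $U_{m}$ is neither empty nor the
set of all pairs. Then $P$ is the sum of two non-zero diagonal idempotents.
\end{lem}
\begin{proof}
Apply the first assumption to the germs $PFP$ with constant $F$. It shows that
$\sum_{U_{m}}p_{s}\otimes p_{r}$ agrees with a germ $\theta$ with values in
$\Mat_{k}(\CC)\otimes\Mat_{k}(\CC)$. This germ is an idempotent, so its rank
$|U_{m}|$ is constant, and $\theta(x)$ is different from $0$ and from
$P(x)\otimes P(x)$. A constant linear form applied to either factor of $\theta$
gives a diagonal germ. The values of these germs at $x$ generate, together with
$P(x)$, a commutative algebra $B$ with $\theta(x)\in B\otimes B$. Thus
$B\otimes B$ is not local, and neither is $B$. So one of our diagonal germs has at
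$x$ two different eigenvalues on the image of $P$. The Riesz idempotent for one of
these eigenvalues is a diagonal germ which splits $P$.
\end{proof}

Fix a linear model. Outside a hypersurface its edges form an unramified
algebraic covering of the space of the variable $\xi$, so locally $\eta_{s}$ and
$p_{s}$ are holomorphic functions of $\xi$. The operator in the next lemma is the
determinant of $(T_{ij})$ in the sense of Manin \cite{Man}.

\begin{lem} \label{lem:det}
The operator $D=\sum_{s}\det(\partial\eta_{s}/\partial\xi)\,p_{s}$, where the sum
is over the edges from $\xi$, is invertible and does not depend on $\xi$.
\end{lem}
\begin{proof}
Let $\omega_{1},\ldots,\omega_{n}$ generate an exterior algebra, and put
$$ \alpha=\sum_{j}(\eta_{j}-\cY_{j}(\xi))\omega_{j}\;,\qquad
   \theta_{i}=\sum_{j}T_{ij}\omega_{j}\;,\qquad B_{i}=\cX_{i}(\eta)-\xi_{i}\;. $$
We have $\alpha^{2}=0$ for all $\xi$ and $\eta$. Differentiating, we see that
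$\alpha,\theta_{1},\ldots,\theta_{n}$ anticommute and have square zero. Define a
constant operator $D$ by
$\theta_{1}\cdots\theta_{n}=D\,\omega_{1}\cdots\omega_{n}$. By (\ref{eq:rec}) we
have $\alpha=\sum\theta_{i}B_{i}=\sum B_{i}\theta_{i}$. Moving $\alpha$ past the
product of all $\theta_{l}$ with $l\neq i$, we get $DB_{i}=B_{i}D$. So $D$
preserves the joint kernel of $\cY(\xi)-\eta$.

Let $u(\xi)$ span the image of $p_{s}$. Differentiating $\alpha u=0$ along
$\eta=\eta_{s}(\xi)$, we get
$\theta_{i}u=\sum_{j}(\partial\eta_{j}/\partial\xi_{i})\omega_{j}u
+\alpha\,\partial_{i}u$. Therefore
$Du-\det(\partial\eta_{s}/\partial\xi)u$ lies in the sum of the images of the
operators $\eta_{j}-\cY_{j}(\xi)$. It also lies in their joint kernel. As
$\cY(\xi)$ is diagonalizable, it is zero. This proves the formula for $D$, and
shows that the Jacobian determinants are locally constant. They are non-zero
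because $\Sigma$ is finite over the second factor.
\end{proof}

\begin{theo} \label{theo:comm}
In a linear model, all the operators $\cY_{j}(\xi)$, for $1\leq j\leq n$ and
$\xi\in\CC^{n}$, commute with each other.
\end{theo}
\begin{proof}
Choose a hypersurface $\Delta$ outside which the edges form an unramified
covering and the conditions of Definition \ref{dfn:model} on $\xi$ hold. Choose a
hypersurface $\Delta'$ outside which the conditions on $\eta$ hold, and which
contains every $\eta$ with $(\xi,\eta)\in\Sigma$ for some $\xi\in\Delta$. We shall
prove that the $p_{s}$ are bounded near a general point $\xi_{0}$ of $\Delta$.

The preimage of $\Delta$ in $\Sigma$ is contained in that of $\Delta'$, and both
have pure dimension $n-1$. Take $\xi_{0}\in\Delta$ outside a suitable algebraic
subset of smaller dimension, and any $(\xi_{0},\eta_{0})\in\Sigma$. Then near this
point the two preimages coincide, are smooth, and project biholomorphically onto
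$\Delta$ and $\Delta'$. So there are coordinates $(w,z)\in\CC\times\CC^{n-1}$
centred at $\xi_{0}$ and $(w',z')$ centred at $\eta_{0}$, with $\Delta=\{w=0\}$ and
$\Delta'=\{w'=0\}$, such that on $\Sigma$ near $(\xi_{0},\eta_{0})$ the conditions
$w=0$ and $w'=0$ are equivalent and imply $z'=z$.

From now on we consider only edges near $(\xi_{0},\eta_{0})$ with $w\neq 0$.
The sum of their $p_{s}$ at $\xi$ is a Riesz idempotent of $\cY(\xi)$, so it is
holomorphic at $\xi_{0}$. By Lemma \ref{lem:det} it splits into holomorphic
diagonal idempotents on each of which $D$ is a scalar. Let $P$ be any holomorphic
diagonal idempotent on which $D$ is a scalar, and say that $s$ is an edge of $P$ if
$Pp_{s}=p_{s}$. It is enough to show that $P$ splits further if its rank is at
least two, for then all the $p_{s}$ extend holomorphically to $\xi_{0}$.

First we describe the edges of $P$. Put $N=d!$ and $w=\tau^{N}$. For $\tau\neq 0$
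the edges of $P$ become single valued functions of $(\tau,z)$, indexed by a set
$S$ whose cardinality is the rank of $P$. Each $\eta_{s}$ is bounded and hence
extends to $\tau=0$. It has the form $w'=\tau^{q}\lambda_{s}(\tau,z)$,
$z'=z+O(\tau)$, with $q\geq 1$ and $\lambda_{s}$ nowhere zero. By Lemma
\ref{lem:det} we have $dw'\wedge dz'=\kappa\,dw\wedge dz$ along these edges, for a
nowhere vanishing holomorphic function $\kappa(\xi,\eta)$ which does not depend on
$s$. Comparing the lowest terms in $\tau$, we find that $q=N$ and that
$\lambda_{s}(0,z)$ does not depend on $s$. After multiplying $w'$ by a function of
$z'$ we may assume that $\lambda_{s}(0,z)=1$. With $w'=\tau'^{N}$, each $\eta_{s}$
then lifts to an element $g_{s}$ of the group $\mathcal{N}$ of biholomorphic germs
of the form
$$ (\tau,z)\longmapsto(\tau',z')=(\tau+O(\tau^{2}),\,z+O(\tau))\;. $$
Fix a lift $\tilde{\eta}=(\tau',z')$ of a point $\eta\notin\Delta'$. For any edge
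of $P$ from a point $\xi$ to $\eta$, exactly one lift of $\xi$ has $\tau/\tau'$
close to $1$. Hence these edges are indexed by $s\in S$, and start at the images of
the points $g_{s}^{-1}(\tilde{\eta})$. The paths from $\eta$ which consist of edges
of $P$ are indexed by $(s,r)\in S\times S$. Two of them have the same end if and
only if the corresponding points $g_{r}g_{s}^{-1}(\tilde{\eta})$ are equal.

Call a path of $P$ {\em solitary} if it is equivalent to no other path of $P$, and
let $U_{\xi}$ be the set of solitary paths with middle $\xi$. We verify the
hypotheses of Lemma \ref{lem:split}. For a holomorphic germ $F=PFP$ at $\xi_{0}$
put
$$ \tilde{F}(\eta)=\sum_{\eta_{s}=\eta}p_{s}F(\xi_{s})\;,\qquad
   (\Psi F)(\xi)=P(\xi)\Big(\sum_{\xi_{s}=\xi}
   p_{s}\,\psi(\tilde{F}(\eta_{s}))\Big)P(\xi)\;. $$
The function $\tilde{F}$ is holomorphic at $\eta_{0}$, because it is the Cauchy
integral of $\prod_{i}(\zeta_{i}-\cX_{i}(\eta))^{-1}F(\zeta)$ over a small torus
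around $\xi_{0}$. For the same reason $\Psi F$ is holomorphic at $\xi_{0}$.
Write $p_{s}F(\xi_{s})p_{r}=F_{sr}e_{sr}$. By Definition \ref{dfn:model} (ii),
$$ (\Psi F)_{sr}=\sum_{(s',r')\sim(s,r)}F_{s'r'}\;, $$
where all paths belong to $P$. On a class of $j$ such paths, $\Psi$ is therefore
the $j\times j$ matrix with all entries $1$. Let $Q$ be a polynomial with $Q(1)=1$
which vanishes at $0,2,3,\ldots,d^{2}$. Then the holomorphic germ $Q(\Psi)F$ has
the value $\sum_{U_{\xi}}p_{s}F(\xi)p_{r}$ at $\xi\notin\Delta$, as required.

Since $|S|\geq 2$, the paths $(s,s)$ are not solitary. To find a solitary path,
note that any $g\neq 1$ in $\mathcal{N}$ has the form
$$ (\tau+\tau^{j+1}\alpha(z)+\cdots,\;z+\tau^{j}\beta(z)+\cdots) $$
for some $j\geq 1$ and $(\alpha,\beta)\neq 0$, and that for fixed $j$ the leading
term $(\alpha,\beta)$ is additive under composition. An order on the additive
group of leading terms thus defines a left invariant order on $\mathcal{N}$. In a
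left ordered group, the largest element of a product of two finite sets has a
unique factorization. So among the $g_{s}$ there are $g$ and $h$ such that
$g_{r}g_{s}^{-1}=hg^{-1}$ implies $g_{s}=g$ and $g_{r}=h$. Put
$S_{1}=\{s\,|\,g_{s}=g\}$ and $S_{2}=\{r\,|\,g_{r}=h\}$. For $\tilde{\eta}$ outside
a proper analytic set, the paths in $S_{1}\times S_{2}$ have a common middle and a
common end, and no other path of $P$ from $\eta$ has this end. The isolated pair
given by Definition \ref{dfn:model} (iii) is then solitary. Lemma \ref{lem:split}
now splits $P$.

We have shown that the $p_{s}$ are bounded near the general points of $\Delta$.
For any linear form $\ell$ on $\End(H)$, the elementary symmetric functions of the
numbers $\ell(p_{s})$ are regular outside $\Delta$ and have no poles, so they are
polynomials in $\xi$. They are bounded on $\RR^{n}$, since the $p_{s}$ are
Hermitian projections at real points outside $\Delta$. Hence they are constant, and
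the $p_{s}$ are locally constant. Thus $\cY(\xi)$ is diagonal in a fixed basis for
$\xi$ in an open set, and therefore for all $\xi$.
\end{proof}

\begin{cor} \label{cor:slopes}
Let $a$ be a block from $x$ to $x'$. If the orthonormal bases $a(m_{\nu},y)$,
$y\in S(m_{\nu})$, converge along a sequence of generic points $m_{\nu}\to x$, then
all the slopes $T_{ij}$ are diagonal in the limit basis.
\end{cor}
\begin{proof}
Let $u$ and $u'$ be the limits of $a(m_{\nu},y_{\nu})$ and $a(m_{\nu},z_{\nu})$,
where $y_{\nu}\neq z_{\nu}$. Apply Proposition \ref{prop:model} with
$\rho_{\nu}=|z_{\nu}-y_{\nu}|$. Then $u$ and $u'$ are joint eigenvectors of
$\cY(0)$, with eigenvalues of length $0$ and $1$. By Theorem \ref{theo:comm} the
compression of $T_{ij}$ commutes with $\cY(0)$, so $u^{\ast}T_{ij}u'=0$.
\end{proof}

\section{Decomposition of blocks} \label{section:db}

We first separate the eigenvalues which have different slopes. Corollary
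\ref{cor:slopes} gives only an asymptotic statement, and the following lemma turns
it into a smooth decomposition. Its proof uses the standard device of an almost
analytic extension.

\begin{lem} \label{lem:smooth}
Let $K$ be a smooth Hermitian matrix function near $0\in\RR^{n}$ such that $K(0)=0$
and $\partial_{1}K(0)$ is invertible, with sign $\sigma_{0}$. Suppose that for $m$
in a dense set there are Hermitian involutions $\sigma(m)$ which commute with
$K(m)$ and tend to $\sigma_{0}$ as $m\to 0$. Then there is a smooth projection $P$
near $0$, with $P(0)=(1+\sigma_{0})/2$, such that $P(m)$ is a spectral projection
of $K(m)$ for $m$ in a dense set.
\end{lem}
\begin{proof}
By taking limit points we may assume that $\sigma(m)$ is defined for all $m$. Write
$m=(m_{1},m')$ and $\zeta=m_{1}+i\epsilon$. By Borel's lemma there is a smooth
matrix function $\tilde{K}(\zeta,m')$ with the Taylor series
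$\sum_{j}(i\epsilon)^{j}\partial_{1}^{j}K(m)/j!$ along $\epsilon=0$. Then
$\partial\tilde{K}/\partial\bar{\zeta}$ vanishes to infinite order along
$\epsilon=0$. Since $\sigma_{0}\partial_{1}K(0)$ is positive definite, there is
$\delta>0$ such that near the origin
\begin{equation} \label{eq:pos}
\epsilon^{-1}\,\mathrm{Im}\big(v^{\ast}\sigma'(\tilde{K}-\lambda)v\big)
\geq\delta|v|^{2}
\end{equation}
for all vectors $v$, all $\lambda\in\RR$, $\epsilon\neq 0$, and
$\sigma'=\sigma(m)+\delta'$ with $-\delta\leq\delta'\leq\delta$. In particular
$\|(\tilde{K}-\lambda)^{-1}\|\leq 1/(\delta|\epsilon|)$ for real $\lambda$. For
$\epsilon\neq 0$ let $\tilde{P}$ be the Riesz idempotent of $\tilde{K}$ for the
eigenvalues $\lambda$ with $\epsilon\,\mathrm{Im}\,\lambda>0$. It is the integral
of the resolvent over the boundary of a fixed half disc. So its derivatives of
order $j$ are $O(|\epsilon|^{-j-1})$, and
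$\partial\tilde{P}/\partial\bar{\zeta}$ extends by zero to a smooth function.

The idempotent $\tilde{P}$ is bounded. Indeed, put
$v(\theta)=\exp(i\theta\tilde{K}/\epsilon)v$. By (\ref{eq:pos}), the function
$v(\theta)^{\ast}\sigma'v(\theta)$ is decreasing. It tends to $0$ as
$\theta\to\infty$ if $v$ is in the image of $\tilde{P}$, and as $\theta\to-\infty$
if $v$ is in the kernel. Hence $v^{\ast}\sigma(m)v\geq\delta|v|^{2}$ on the image
and $v^{\ast}\sigma(m)v\leq-\delta|v|^{2}$ on the kernel, which bounds the angle
between these spaces from below.

Fix $m$, and let $P_{\lambda}$ be the eigenprojections of $K(m)$. They commute with
$\sigma(m)$, so the Hermitian matrix
$\sum_{\lambda}P_{\lambda}\partial_{1}K(m)P_{\lambda}$ is invertible. Let $P(m)$ be
its positive spectral projection. By first order perturbation theory, $\tilde{P}$
tends to $P(m)$ as $\epsilon\to 0$ from either side. We have
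$P(0)=(1+\sigma_{0})/2$. On the dense open set where the multiplicities of $K$ are
locally constant we have
$P_{\lambda}\partial_{1}KP_{\lambda}=(\partial_{1}\lambda)P_{\lambda}$, so there
$P(m)$ is a spectral projection of $K(m)$.

It remains to prove that $P$ is smooth. Fix a small radius $\rho$, and put
$\chi(\zeta)=(\rho^{2}-\zeta^{2})^{N}$. Apply the Cauchy--Pompeiu formula to
$\chi\tilde{P}$ on the upper and on the lower half of the disc $|\zeta|<\rho$, and
add the results. By bounded convergence, the integrals over the real segment
cancel. So $\chi\tilde{P}$ is the sum of its Cauchy integral over the circle and of
the Cauchy transform of the smooth function
$\chi\,\partial\tilde{P}/\partial\bar{\zeta}$. The second term is smooth in
$(\zeta,m')$ for $|\zeta|<\rho$. The first is of class $\mathcal{C}^{N-2}$, because
$|\chi|=(2\rho|\epsilon|)^{N}$ on the circle. As $N$ is arbitrary, $P$ is smooth.
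\end{proof}

\begin{prop} \label{prop:nonscalar}
If some slope of a block is not a scalar, then the block decomposes near $x$ into
two non-zero summands.
\end{prop}
\begin{proof}
We may assume that $T_{1j}$ is not a scalar. Choose a real number $\lambda$
strictly between two consecutive eigenvalues of $T_{1j}$, put
$K(m)=Y_{j}(m)-\lambda m_{1}$, and let $\sigma_{0}$ be the sign of
$T_{1j}-\lambda$. For generic $m$ put
$$ \sigma(m)=\sum_{y\in S(m)}\pm\,a(m,y)a(m,y)^{\ast}\;, $$
with the sign $+$ exactly when $a(m,y)^{\ast}\sigma_{0}a(m,y)\geq 0$. By Corollary
\ref{cor:slopes} and the compactness of the unitary group, $\sigma(m)$ tends to
$\sigma_{0}$ as $m\to x$. Lemma \ref{lem:smooth} gives a smooth projection
$P\neq 0,1$. It commutes with $\pi(R)$ on a dense set, and hence near $x$.
\end{proof}

\begin{prop} \label{prop:scalar}
If a block has rank $k\geq 2$ and all its slopes are scalars, then it decomposes
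near $x$ into two non-zero summands.
\end{prop}
\begin{proof}
For $F\in\Mat_{k}(R)$ put $\Psi F=E(a(a^{\ast}Fa)a^{\ast})$. Write
$F(m;y,z)=a(m,y)^{\ast}F(m)a(m,z)$. For generic $m$ near $x$ and $y,z\in S(m)$ we
have
$$ (\Psi F)(m;y,z)=(a^{\ast}Fa)(y,z)=\sum_{m'}F(m';y,z)\;, $$
where $m'$ runs over the points for which both $(m',y)$ and $(m',z)$ are edges.
There are at most $k$ of these, and they are all near $x$. Let $U_{m}$ be the set
of pairs $(y,z)$ for which $m$ is the only one. If $Q$ is a polynomial with
$Q(1)=1$ which vanishes at $0,2,\ldots,k$, then
$$ (Q(\Psi)F)(m)=\sum_{(y,z)\in U_{m}}P_{y}(m)F(m)P_{z}(m)\;. $$
We have $(y,y)\notin U_{m}$, because $k$ edges end at $y$. By Lemma
\ref{lem:split} it suffices to find points $m$ arbitrarily close to $x$ with
$U_{m}\neq\emptyset$, since a diagonal idempotent is here a projection which
commutes with $\pi(R)$.

The slopes form a real matrix $J$, which is invertible by Lemma \ref{lem:inv}. Take
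a sequence of generic points $m\to x$ along which the directions of all
differences of distinct points of $S(m)$ converge. Choose a linear form $\ell$
which vanishes on none of the limit directions, and let $y$ and $z$ be the points
of $S(m)$ at which $\ell$ is largest and smallest. Suppose that, along a
subsequence, there is $m'\neq m$ with $y,z\in S(m')$ as above. Put $v=(m'-m)J$.
Since $Y(m')=Y(m)+v+o(|v|)$, both $y-v$ and $z-v$ are within $o(|v|)$ of $S(m)$.
Any limit direction of $v$ is then one on which $\ell$ is positive, by the choice
of $y$, and negative, by the choice of $z$. This contradiction shows that
eventually $(y,z)\in U_{m}$.
\end{proof}

\begin{theo} \label{theo:rankone}
Near any point of its domain, a frame in $A$ decomposes into summands of rank one.
\end{theo}
\begin{proof}
The components of a frame are blocks. Now use Propositions \ref{prop:nonscalar}
and \ref{prop:scalar} and induction on the rank.
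\end{proof}

\section{Spectral groupoid of a discrete extension} \label{section:sg}

Let now $A$ be an arbitrary effective discrete extension of $R$.

\begin{lem} \label{lem:count}
Any finite subset of $A$ lies in an effective discrete subextension which is
countably generated as a left $R$-module. In particular, Theorem
\ref{theo:rankone} holds for $A$.
\end{lem}
\begin{proof}
Any element of $A$ is generated with the help of finitely many frames. By
iteration we find a countable family of frames $b$, on open sets $V$, such that
the algebra $A_{0}$ generated by the modules $\Cc(V)b_{i}$ contains $R$, the given
subset, and all the $b_{i}$ and $b_{i}^{\ast}$. Then $A_{0}$ is an effective discrete
extension. For each $V$ choose a sequence $h_{l}\in\Cc(V)$ such that on any compact
subset of $V$ some $h_{l}$ equals $1$. The left $R$-module spanned by the entries
of $h_{l}b$ is a bimodule, so the words in these countably many entries generate
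$A_{0}$ as a left module.
\end{proof}

We may thus use the matrices of Proposition \ref{prop:matrix} in any argument which
involves finitely many elements. A frame $a$ of rank one near $x$ satisfies
$$ af=(f\circ\phi_{a})a $$
near $x$ for a smooth map $\phi_{a}$, which is a local diffeomorphism by Lemma
\ref{lem:inv}. For generic $m$ near $x$, the row $a(m,\cdot)$ has a single non-zero
entry. This entry has modulus one and lies in the column $\phi_{a}(m)$. Proposition
\ref{prop:frames} (i) shows that if $b$ is a frame of rank one near $\phi_{a}(x)$,
then $ab$ is one near $x$, with $\phi_{ab}=\phi_{b}\circ\phi_{a}$. Together with
Lemma \ref{lem:dual} it shows that, after $a$ is cut off to a small neighbourhood
of $x$, the element $a^{\ast}$ is a frame near $\phi_{a}(x)$ with
$\phi_{a^{\ast}}=\phi_{a}^{-1}$, and that $aa^{\ast}=1$ near $x$.

\begin{lem} \label{lem:dich}
Let $a$ and $b$ be frames of rank one on a connected open set $U$. Then either
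$b=\lambda a$ on $U$ for a smooth function $\lambda$ of modulus one, or
$E(ba^{\ast})=0$ on $U$ and the germs of $\phi_{a}$ and $\phi_{b}$ differ at every
point of $U$.
\end{lem}
\begin{proof}
Put $\lambda=E(ba^{\ast})$. At a generic point $m\in U$ we have $|\lambda(m)|=1$ if
$\phi_{a}(m)=\phi_{b}(m)$, and $\lambda(m)=0$ otherwise. By continuity, $|\lambda|$
is constant on $U$. If it equals $1$, the rows of $b-\lambda a$ vanish on $U$.
\end{proof}

For a frame $a$ of rank one near $x$, regard the germ of $\phi_{a}^{-1}$ as an
arrow from $\phi_{a}(x)$ to $x$. These arrows form an open subgroupoid
$$ \Gsp(A) $$
of the groupoid of germs of diffeomorphisms of $M$. It is an effective \'{e}tale
Lie groupoid over $M$, and it is Hausdorff by Lemma \ref{lem:dich}. Following the
terminology of \cite{Mrc}, we call it the {\em spectral groupoid} of $A$; once the
frames of rank one are available, its construction is that of \cite{Kum,Ren}.
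Over the arrow given by $a$ and $x$ we put the line spanned by the class $[a]_{x}$
of $a$ in $A/I_{x}A$. By Lemma \ref{lem:dich} these lines form a Hermitian line
bundle $\Lsp(A)$, in which each $[a]$ is a smooth local section of length one. The
product $[a]_{x}[b]_{\phi_{a}(x)}=[ab]_{x}$ makes it a twist.

\begin{theo} \label{theo:theta}
For any effective discrete extension $A$ of $\Cc(M)$ there is an isomorphism of
extensions
$$ \Theta_{A}:\Cc(\Gsp(A),\Lsp(A))\longrightarrow A\;,\qquad
   \Theta_{A}\Big(\sum_{i}h_{i}[a_{i}]\Big)=\sum_{i}h_{i}a_{i}\;, $$
where $a_{i}$ is a frame of rank one on $U_{i}$ and $h_{i}\in\Cc(U_{i})$.
\end{theo}
\begin{proof}
By a partition of unity, any section $u$ has the form $\sum h_{i}[a_{i}]$. Put
$c=\sum h_{i}a_{i}$. Grouping the $a_{i}$ by their germs at a point $x$ and using
Lemma \ref{lem:dich}, we get
$$ E(cc^{\ast})(x)=\sum_{t(g)=x}|u(g)|^{2}\;. $$
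So $c=0$ if and only if $u=0$, which shows that $\Theta_{A}$ is well defined and
injective. It fixes $R$, it preserves the product and the involution by the
definition of the twist, and it commutes with $E$ by the polarized form of the
same identity. By Theorem \ref{theo:rankone} and a partition of unity, its image
contains all the generators in Definition \ref{dfn:frame}.
\end{proof}

\begin{theo} \label{theo:main}
Let $A$ be an extension of $\Cc(M)$. The following conditions are equivalent:
\begin{enumerate}
\item [(i)]
$A$ is isomorphic to $\Cc(G,L)$ for an effective Hausdorff \'{e}tale Lie groupoid
$G$ over $M$ and a twist $L$ on $G$.
\item [(ii)]
$\Cc(M)$ is maximal commutative in $A$, and $A$ is discrete.
\end{enumerate}
The pair $(G,L)$ is then isomorphic to $(\Gsp(A),\Lsp(A))$. These two constructions
give an equivalence between the category of twisted effective Hausdorff \'{e}tale
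Lie groupoids over $M$ and the category of effective discrete extensions of
$\Cc(M)$.
\end{theo}
\Rem
A morphism of twisted groupoids is here a smooth homomorphism of groupoids which is
the identity on $M$, together with a smooth multiplicative unitary lift to the line
bundles.

\begin{proof}
Example \ref{ex:basic} (1) shows that (i) implies (ii), and Theorem
\ref{theo:theta} gives the converse. In $\Cc(G,L)$, any frame of rank one is
locally a combination of unit sections over bisections. By Lemma \ref{lem:dich} it
is locally equal to one such section. Since an arrow of the effective groupoid $G$
is determined by its germ, this identifies $(G,L)$ with the spectral groupoid and
its twist.

A morphism between effective \'{e}tale groupoids over $M$ preserves germs, so it is
an open embedding, and extension by zero gives a homomorphism of extensions.
Conversely, a homomorphism of extensions maps a frame $a$ of rank one to a frame
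with the same $\phi_{a}$, so it induces a morphism of the twisted spectral
groupoids. The isomorphisms above are natural for these maps by their definitions.
\end{proof}

A {\em counit} on $A$ is a left $R$-linear map $\epsilon:A\to R$ which is the
identity on $R$ and satisfies $\epsilon(ab)=\epsilon(a\epsilon(b))$.

\begin{cor} \label{cor:untwisted}
An extension $A$ of $\Cc(M)$ is isomorphic to the convolution algebra $\Cc(G)$ of
an effective Hausdorff \'{e}tale Lie groupoid if and only if it is effective and
discrete and admits a counit. In particular, such an extension has a
comultiplication and an antipode which make it a cocommutative Hopf algebroid in
the sense of \cite{Mrc}.
\end{cor}
\begin{proof}
Summation over the fibres of $t$ is a counit on $\Cc(G)$. Conversely, a counit
gives a smooth bundle map $\Lsp(A)\to\CC$, $[a]_{x}\mapsto\epsilon(a)(x)$. This map
is multiplicative, since $\epsilon(ab)=\epsilon(a)(\epsilon(b)\circ\phi_{a})$ near
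$x$. It is the identity over $M$, so it vanishes on no fibre. Dividing it by its
norm, we get a unitary trivialization of the twist. The Hopf algebroid structure on
$\Cc(G)$ is constructed in \cite[Section 3]{Mrc}.
\end{proof}

\begin{cor} \label{cor:orbifold}
Let $M$ be compact and let $A$ be an extension of $\Ci(M)$. The following
conditions are equivalent:
\begin{enumerate}
\item [(i)]
$A$ is isomorphic to $\Ci(G,L)$ for a compact effective Hausdorff \'{e}tale Lie
groupoid $G$ over $M$ and a twist $L$ on $G$.
\item [(ii)]
$\Ci(M)$ is maximal commutative in $A$, and $E$ has finite index.
\end{enumerate}
In this case $G$ is proper, and so it represents an effective orbifold.
\end{cor}
\begin{proof}
If $G$ is compact, then $t:G\to M$ is a finite covering. So $\Ci(G,L)$ is the module
of sections of a Hermitian vector bundle over $M$, and $E$ has finite index.
Conversely, (ii) implies $A\cong\Cc(G,L)$ by Example \ref{ex:basic} (2) and Theorem
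\ref{theo:main}. The supports of finitely many generators of the left module $A$
cover $G$, so $G$ is compact.
\end{proof}

\end{document}
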